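\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\M{\mathcal{M}}
\def\Mlt{\mathrm{Mlt}}
\def\id{\mathrm{id}}

\begin{document}

\title{On the Magnus embedding of a free loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mostovoy, P\'erez-Izquierdo and Shestakov that the Magnus map is injective on free loops and on free commutative loops, so that these loops are residually torsion-free nilpotent. The proof is a dimension count. It needs neither normal forms nor Higman's central extensions, covers both cases at once, and works over any field. We also give a direct proof of their theorem on the left multiplication group.
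\end{abstract}

\maketitle

\section{Introduction}

There is more than one way to extend nilpotency from groups to loops. The classical one uses Bruck's lower central series, and Higman \cite{Higman} showed that free loops are residually nilpotent in this sense. A more demanding one uses the \emph{dimension filtration} \cite{MP}, which comes from the powers of the augmentation ideal of the rational loop algebra. A loop is called \emph{torsion-free nilpotent} if this filtration reaches the trivial subloop. To show that a free loop is residually torsion-free nilpotent it is enough, as for groups \cite{Magnus}, to show that the Magnus map $x_i\mapsto 1+X_i$ into power series is injective. This was recorded as an open problem in \cite{survey}.

Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} solved the problem, for free loops and for free commutative loops. They replace $1+X_i$ by a non-associative exponential, embed a central extension due to Higman into a twisted tensor product of Hopf algebras, and then apply Higman's lemmas on reduced words, which rest on the normal form theorem of Evans. In the commutative case the principal lemma has to be proved again, by an analysis of cases. We know of no other proof.

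The proof given here shows directly that the loop $G$ generated by $1+X_1,\ldots,1+X_n$ is free, by counting the entries in a finite part of its multiplication table. Each entry gives an identity
\begin{equation}\label{basic}
(g-1)(h-1)=(gh-1)-(g-1)-(h-1).
\end{equation}
In the absence of associativity the left-hand sides are linearly independent, whereas the right-hand sides lie in a space whose dimension is the number of elements involved. This bounds the number of entries. The bound is already attained by the entries that are needed to build the elements from the generators, so there are no others, and $G$ is free.

The linear algebra has precedents. The independence of group-like elements is classical and is also used in \cite{MPS}, and our products $(g-1)(h-1)$ play the part of Higman's symbols $\langle g,h\rangle$ and of the elements $t(g\otimes h)$ of \cite{MPS}. Building a free loop by successively adjoining products and quotients goes back to Bates \cite{Bates}. Counting elements minus relations is familiar from M.~Hall's work on free projective planes \cite{Hall}; the closest version that we know is that of Barbina and Casanovas for Steiner quasigroups \cite[Section~3]{BC}. What is new is the observation that \eqref{basic} supplies exactly the required count. None of the results just mentioned is assumed below.

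The other theorem of \cite{MPS} concerns the left multiplication group of a torsion-free nilpotent loop. We prove it in Section~\ref{s:mlt} by the standard argument with unitriangular operators, which applies to the full multiplication group. (For a related bound in terms of supernilpotence, see \cite{SS}.) Sections~\ref{s:free} and~\ref{s:magnus}, which contain the proof of the main theorem, do not depend on it.

\section{Preliminaries}

\subsection{Loops and the dimension filtration}
A \emph{loop} is a set $L$ with a product and a unit $1$ in which the equations $ux=v$ and $yu=v$ have unique solutions, written $x=u\backslash v$ and $y=v/u$. By uniqueness, a map between loops that preserves products also preserves the unit and both divisions. The permutations $x\mapsto ux$ generate the \emph{left multiplication group} of $L$; together with the permutations $x\mapsto xu$ they generate the \emph{multiplication group} $\Mlt(L)$.

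Let $I$ be the ideal of the loop algebra $\Q L$ spanned by the elements $g-1$ with $g\in L$. Write $I^m$ for the span of all products of at least $m$ elements of $I$, bracketed in any way, and put $I^0=\Q L$. The \emph{dimension subloops} are
$$D_mL=\{g\in L\mid g-1\in I^m\},$$
and $L$ is \emph{torsion-free nilpotent of class at most $c$} if $D_{c+1}L=\{1\}$.

\subsection{Power series and the Magnus map}\label{s:series}
We treat the general and the commutative case together, with the following convention. In the general case a \emph{pair} is an ordered pair. In the commutative case a \emph{pair} is an unordered pair, whose two entries may coincide, and all loops are commutative.

A \emph{monomial} is a non-empty bracketed product of the variables $X_1,\ldots,X_n$; in the commutative case it is taken up to interchanging the two factors of any subproduct. In both cases:
\begin{equation}\label{unique}
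\text{a monomial of degree at least $2$ is the product of exactly one pair of monomials.}
\end{equation}

Fix a field $K$. Let $A$ be the algebra of formal, possibly infinite, $K$-linear combinations of $1$ and the monomials, and let $A_+$ consist of the series with zero constant term. For $a\in A_+$, multiplication by $1+a$ on either side has the form $\id+T$, where $T$ raises degrees. It therefore has the inverse $\id-T+T^2-\cdots$, and it follows that $1+A_+$ is a loop.

Let $F$ be the free loop, respectively the free commutative loop, on $x_1,\ldots,x_n$. The \emph{Magnus map} is the homomorphism
$$\M\colon F\to 1+A_+,\qquad x_i\mapsto 1+X_i.$$
Nothing is lost by taking $n$ finite: any two elements of a free loop of infinite rank lie in the subloop generated by finitely many of the $x_i$, and this subloop is a retract, free on those generators.

\section{The multiplication group}\label{s:mlt}

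\begin{thm}
If $L$ is a torsion-free nilpotent loop of class at most $c$, then $\Mlt(L)$ is a torsion-free nilpotent group of class at most $c$. In particular, so is the left multiplication group of $L$.
\end{thm}

\begin{proof}
Filter $V=\Q L/I^{c+1}$ by the subspaces $V_k=I^k/I^{c+1}$, and let $N$ be the algebra of linear operators that send $V_k$ into $V_{k+1}$ for $0\le k\le c$. Then $N^{c+1}=0$. The group $1+N$ is nilpotent of class at most $c$, since $[1+N,1+N^k]\subset 1+N^{k+1}$. It is torsion-free, since for $T\in N$ and $m\geq1$ the operator $(1+T)^m-1$ is the product of $T$ with an invertible element of $m+N$.

Left and right multiplication by $u=1+(u-1)$, for $u\in L$, induce elements of $1+N$; let $H$ be the group they generate. The natural map $\pi\colon L\to V$ is injective. Indeed, if $\pi(g)=\pi(h)$, then cancelling left multiplication by $h$ gives $\pi(h\backslash g)=\pi(1)$, so that $h\backslash g\in D_{c+1}L=\{1\}$. Thus $H$ acts on $\pi(L)$ as $\Mlt(L)$ acts on $L$. This action is faithful because $\pi(L)$ spans $V$. Hence $\Mlt(L)\cong H\subset 1+N$.
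\end{proof}

\section{A criterion for freeness}\label{s:free}

For a loop $G$ and a finite set $S\subset G\setminus\{1\}$, let $R(S)$ be the set of pairs $(g,h)$ of elements of $S$ such that $gh\in S\cup\{1\}$.

\begin{prop}\label{criterion}
Let $G$ be generated by $n$ distinct elements $g_1,\ldots,g_n\neq 1$. Suppose that
$$|R(S)|\le |S|-n$$
for every finite set $S\subset G\setminus\{1\}$ containing these elements. Then $G$ is the free loop, respectively the free commutative loop, on $g_1,\ldots,g_n$.
\end{prop}

\begin{proof}
Start with the list $g_0=1,g_1,\ldots,g_n$. Append the finitely many new elements obtained from those already listed by one multiplication or division, and repeat. This enumerates $G$ without repetitions as $g_0,g_1,g_2,\ldots$, and for each $k>n$ we can choose a \emph{defining equation} for $g_k$ of one of the forms
$$uv=g_k,\qquad ug_k=v,\qquad g_ku=v,\qquad\text{with } u,v\in\{g_0,\ldots,g_{k-1}\}.$$
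Let $p_k$ be the pair of factors on its left-hand side. Neither factor is $1$, because $g_k$ differs from $1$, $u$ and $v$.

Put $S_k=\{g_1,\ldots,g_k\}$. The pair $p_k$ lies in $R(S_k)$. It does not lie in $R(S_{k-1})$, since $g_k$ is either one of its entries or their product. So $p_{n+1},\ldots,p_k$ are $k-n$ distinct elements of $R(S_k)$, and by hypothesis they exhaust it. Every pair of elements of $G\setminus\{1\}$ lies in some $R(S_k)$, and is therefore one of the $p_j$.

Now let $Q$ be a loop and let $q_1,\ldots,q_n\in Q$. Define $f\colon G\to Q$ recursively. Put $f(1)=1$ and $f(g_i)=q_i$ for $1\le i\le n$. For $k>n$, let $f(g_k)$ be the solution in $Q$ of the defining equation of $g_k$, with $u$ and $v$ replaced by $f(u)$ and $f(v)$. Then $f(gh)=f(g)f(h)$ holds by construction if $(g,h)$ is one of the $p_j$, and trivially if $g=1$ or $h=1$. There are no other pairs, so $f$ is a homomorphism.
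\end{proof}

\section{Injectivity of the Magnus map}\label{s:magnus}

\begin{thm}\label{main}
Over any field $K$, the Magnus maps of the free loop and of the free commutative loop are injective.
\end{thm}

Let $G=\M(F)$ be the subloop of $1+A_+$ generated by the $1+X_i$. We check that it satisfies the hypothesis of Proposition~\ref{criterion}.

\subsection{Two lemmas on linear independence}
The first lemma is the usual argument for group-like elements.

\begin{lem}\label{elements}
The elements of $G$ are linearly independent in $A$.
\end{lem}

\begin{proof}
Let $B$ be the algebra of formal series in the symbols $u\otimes v$, where each of $u,v$ is a monomial or $1$, with the product $(u\otimes v)(u'\otimes v')=uu'\otimes vv'$. As in Section~\ref{s:series}, its elements with constant term $1\otimes1$ form a loop. The substitution
$$X_i\mapsto X_i\otimes 1+1\otimes X_i+X_i\otimes X_i$$
defines an algebra homomorphism $\Delta\colon A\to B$. The loop homomorphisms $g\mapsto\Delta(g)$ and $g\mapsto g\otimes g$ agree on the $1+X_i$, hence on all of $G$.

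If the lemma fails, then some $g\in G$ can be written as $g=\sum_j c_jh_j$, where the $h_j\in G$ are linearly independent and different from $g$. Applying $\Delta$, we get $g\otimes g=\sum_j c_j\,h_j\otimes h_j$, that is,
$$\sum_j h_j\otimes c_j(g-h_j)=0.$$
Since the $h_j$ are independent, comparing coefficients in the second factor gives $c_j(g-h_j)=0$ for every $j$. Hence all $c_j$ vanish and $g=0$, which is absurd.
\end{proof}

The second lemma is the only place where we use the absence of associativity.

\begin{lem}\label{products}
If $a_1,\ldots,a_m\in A_+$ are linearly independent, then so are the products $a_ia_j$, one for each pair of indices.
\end{lem}

\begin{proof}
By Gaussian elimination, there are a basis $b_1,\ldots,b_m$ of the span of the $a_i$ and monomials $u_1,\ldots,u_m$ such that the coefficient of $u_i$ in $b_j$ is $\delta_{ij}$. By \eqref{unique}, the coefficient of $u_iu_j$ in $b_rb_s$ is $1$ if $(i,j)$ and $(r,s)$ are the same pair, and $0$ otherwise. So the $b_rb_s$ are linearly independent. The $a_ia_j$ span the same space and are equal in number.
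\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $S\subset G\setminus\{1\}$ be a finite set containing all the $1+X_i$, and let $W$ be the span of the series $s-1$ with $s\in S$. By Lemma~\ref{elements}, these series form a basis of $W$.

For each $(g,h)\in R(S)$, the product
$$(g-1)(h-1)=(gh-1)-(g-1)-(h-1)$$
lies in $W$. By Lemma~\ref{products}, these $|R(S)|$ products are linearly independent. They have no terms of degree one, so they remain independent after we adjoin $X_1,\ldots,X_n$, which also lie in $W$. Therefore
$$|R(S)|+n\le\dim W=|S|.$$
By Proposition~\ref{criterion}, there is a homomorphism $f\colon G\to F$ with $f(1+X_i)=x_i$. The composite $f\circ\M$ fixes the generators of $F$, so it is the identity, and $\M$ is injective. \qed

\subsection{Residual nilpotency}

\begin{cor}
Free loops and free commutative loops are residually torsion-free nilpotent.
\end{cor}

\begin{proof}
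Take $K=\Q$. Let $A_{>c}$ be the ideal of series with no terms of degree at most $c$. The classes in $A/A_{>c}$ with constant term $1$ form a loop; let $G_c$ be the image of $G$ in it. The inclusion of $G_c$ extends to an algebra homomorphism $\Q G_c\to A/A_{>c}$. This homomorphism sends $I$ into $A_+/A_{>c}$, and so it annihilates $I^{c+1}$. Hence $D_{c+1}G_c=\{1\}$. By Theorem~\ref{main}, every element of $F$ other than $1$ has a non-trivial image in $G_c$ once $c$ is large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S. Barbina and E. Casanovas, \emph{Endomorphisms of free Steiner quasigroups}, arXiv:2412.06055.

\bibitem{Bates} G. E. Bates, \emph{Free loops and nets and their generalizations}, Amer. J. Math. \textbf{69} (1947), 499--550.

\bibitem{Hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943), 229--277.

\bibitem{Higman} G. Higman, \emph{The lower central series of a free loop}, Quart. J. Math. Oxford Ser. (2) \textbf{14} (1963), 131--140.

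\bibitem{Magnus} W. Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring}, Math. Ann. \textbf{111} (1935), 259--280.

\bibitem{MP} J. Mostovoy and J. M. P\'erez-Izquierdo, \emph{Dimension filtration on loops}, Israel J. Math. \textbf{158} (2007), 105--118.

\bibitem{survey} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{Hopf algebras in non-associative Lie theory}, arXiv:1307.7635.

\bibitem{MPS} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{On torsion-free nilpotent loops}, arXiv:1610.06663.

\bibitem{SS} \v{Z}. Semani\v{s}inov\'a and D. Stanovsk\'y, \emph{Three concepts of nilpotence in loops}, arXiv:2207.13490.

\end{thebibliography}

\end{document}
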